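\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Vor}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Discrete uniformization with prescribed holonomy]{A discrete uniformization theorem with prescribed holonomy for decorated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the discrete conformal class of any decorated piecewise Euclidean metric contains an essentially unique similarity structure with arbitrarily prescribed cone angles and rotational holonomy.
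This structure is glued from weighted Delaunay triangles and, possibly, Hopf cylinders of angle at least $\pi$.
The cylinders are absent for almost every holonomy and on sufficiently fine regular meshes, but they cannot be avoided in general.
The scaling holonomies of the triangulated solutions fill exactly the open unit ball of the dual stable norm of a hyperbolic surface.
The proofs use Bobenko-Lutz's hyperbolic invariant and an optimal transport problem with a homological constraint.
\end{abstract}

\maketitle

\section{Introduction}

Bobenko-Lutz \cite{BL} developed a discrete conformal theory for polyhedral surfaces that carry a circle at each vertex.
Let $S$ be a closed connected oriented surface, and let $V\subset S$ be a non-empty finite set with $|V|>\chi(S)$.
A decorated piecewise Euclidean metric (decorated PE metric) $(dist_S,r)$ on $(S,V)$ consists of a flat metric with cone points in $V$ and of vertex-circles of radii $r_i\geq0$ about the points $i\in V$.
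These circles are required to be separated, that is, to bound disjoint embedded closed disks.
The case $r=0$ is the theory of Luo's vertex scalings \cite{Luo,BPS}.

A decorated triangle is a Euclidean triangle $\{ijk\}$ with three separated vertex-circles.
Its face-circle is the circle orthogonal to all three, and $\alpha_{ij}^k\in(0,\pi)$ is the interior angle at which the face-circle meets the edge $\{ij\}$.
For $r=0$ this is the angle of the triangle at $k$.
The common edge of two triangles $\{ijk\}$ and $\{ijl\}$ is weighted Delaunay if
\begin{equation}\label{Eq: Delaunay}
\alpha_{ij}^k+\alpha_{ij}^l\leq\pi .
\end{equation}
By \cite{BL}, every decorated PE metric has a triangulation whose edges are all weighted Delaunay.
This triangulation determines a hyperbolic surface $\Sigma$ with interior $S\setminus V$, and two decorated PE metrics are discrete conformal equivalent if and only if they determine the same $\Sigma$.

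The discrete uniformization theorems for such metrics control the curvature at the vertices.
Gu-Luo-Sun-Wu \cite{GLSW} and Bobenko-Lutz \cite{BL} prescribe the cone angles.
Kou\v{r}imsk\'{a} \cite{Kourimska} and Xu-Zheng \cite{XZ} make the quotient of the angle defect by the area of a dual cell constant.
On a Riemann surface one can prescribe more, namely the rotation of the tangent plane along every closed curve, provided that flat metrics are replaced by similarity structures \cite{Veech,ABW}.
This paper proves the discrete counterpart of that theorem.

One new building block is needed.
For $\phi\geq\pi$ and $\lambda>0$, take the sector $\{0\leq\arg z\leq\phi\}$ in the universal cover of $\mathbb{C}\setminus\{0\}$ and divide it by $z\mapsto e^{\lambda}z$.
Choose finitely many vertices on the boundary, at least one on each component.
They cut the boundary into edges.
Choose vertex-circles so that the two circles at the ends of each lifted edge are separated.
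We call the result a decorated Hopf cylinder of angle $\phi$.
Its core is the image of a ray $\{\arg z=\mathrm{const}\}$, oriented towards $0$.

\begin{definition}\label{Def: structure}
A Delaunay similarity structure on $(S,V)$ is a decomposition of $S$, with vertex set $V$, into finitely many decorated triangles and decorated Hopf cylinders (the pieces), such that
\begin{description}
\item[(i)] the edges are glued in pairs by orientation preserving similarities that match the vertex-circles;
\item[(ii)] the product of the similarity ratios around each vertex is $1$;
\item[(iii)] each edge between two triangles satisfies (\ref{Eq: Delaunay}).
\end{description}
It is called polyhedral if it has no cylinder.
Two structures are identified if they differ by an isotopy fixing $V$, by rescaling pieces, or by flipping edges at which (\ref{Eq: Delaunay}) is an equality.
\end{definition}

Such a structure gives $S\setminus V$ an atlas whose transition maps are similarities.
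By (ii), each $i\in V$ is a Euclidean cone point, of some angle $\theta_i>0$.
The logarithm of the ratio of the holonomy is a class $\sigma\in H^1(S;\R)$, the scaling holonomy.
The structures with $\sigma=0$ are the decorated PE metrics up to scale.
Every immersed closed curve $c$ in $S\setminus V$ has a total turning angle $\rho(c)\in\R$, measured in the charts.
The function $\rho$ is an object of the following kind.

\begin{definition}\label{Def: holonomy}
A rotational holonomy on $(S,V)$ is a real first cohomology class $\rho$ of the unit tangent bundle of $S\setminus V$ which takes the value $2\pi$ on the fibre.
We write $\rho(c)$ for its value on the tangent lift of an immersed closed curve $c$.
Its cone angle $\theta_i$ is its value on a small counterclockwise loop around $i$.
We call $\rho$ admissible if $\theta_i>0$ for all $i\in V$.
\end{definition}

The cone angles satisfy the Gauss-Bonnet formula
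\begin{equation}\label{Eq: GB}
\sum_{i\in V}(2\pi-\theta_i)=2\pi\chi(S).
\end{equation}
For given cone angles satisfying (\ref{Eq: GB}), the rotational holonomies form an affine space over $H^1(S;\R)$.

The surface $\Sigma$ depends only on the shapes of the pieces, and in Section \ref{Sec: Preliminaries} we define it for every Delaunay similarity structure.
Discrete conformal equivalence then has the same meaning as before.
The main result is the following discrete uniformization theorem.

\begin{theorem}\label{Thm: main}
Let $(dist_S,r)$ be a decorated PE metric on $(S,V)$, and let $\rho$ be an admissible rotational holonomy.
Then there is a Delaunay similarity structure with rotational holonomy $\rho$ which is discrete conformal equivalent to $(dist_S,r)$.

If this structure is polyhedral, it is the only solution.
If it has cylinders with cores $\gamma_k$ and angles $\phi_k$, then the solutions are exactly the structures obtained from it by replacing the $\phi_k$ with angles $\phi_k'\geq\pi$ such that $\sum_k(\phi_k'-\phi_k)[\gamma_k]=0$ in $H_1(S;\R)$.
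\end{theorem}

The cylinders are rare, but they do occur.

\begin{theorem}\label{Thm: polyhedral}
The solution in Theorem \ref{Thm: main} has the following properties.
\begin{description}
\item[(a)] It is polyhedral if $\rho(c)\neq0$ for every non-separating simple closed curve $c$ in $S\setminus V$.
Among the rotational holonomies with given positive cone angles, those with a polyhedral solution form an open set of full measure.
\item[(b)] Fix a PE metric $dist_S$ on $(S,V_0)$, an admissible $\rho$ on $(S,V_0)$, and $\delta>0$.
Let $\mathcal{T}$ be a geodesic triangulation with vertex set $V\supseteq V_0$, with edge lengths in $[\delta\varepsilon,\varepsilon]$ and inner angles at least $\delta$, in which the two angles facing any edge have sum at most $\pi-\delta$.
If $\varepsilon<\varepsilon_0(dist_S,V_0,\rho,\delta)$, then the solution on $(S,V)$ for $r=0$ is polyhedral.
\item[(c)] In every positive genus there is a PE metric for which infinitely many admissible $\rho$ with values in $2\pi\mathbb{Z}$ have no polyhedral solution.
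\end{description}
\end{theorem}

One may prescribe the scaling holonomy instead of the rotation along the handles.
Then there is an obstruction, and it can be given exactly.
For $\sigma\in H^1(S;\R)$ set
\begin{equation*}
\|\sigma\|=\sup_{\gamma}\frac{|\sigma(\gamma)|}{\ell(\gamma)},
\end{equation*}
where $\gamma$ runs over the closed geodesics of $\Sigma$ and $\ell$ is the hyperbolic length.
This is the norm dual to the stable norm.
It is finite because $\sigma$ is represented by a closed $1$-form vanishing near $V$.

\begin{theorem}\label{Thm: scaling}
Let $\theta\in\R_{>0}^V$ satisfy (\ref{Eq: GB}), and let $\sigma\in H^1(S;\R)$.
The discrete conformal class of $(dist_S,r)$ contains a polyhedral structure with cone angles $\theta$ and scaling holonomy $\sigma$ if and only if $\|\sigma\|<1$.
This structure is unique.
\end{theorem}

\begin{remark}
For $r=0$, the problem of prescribing the rotational holonomy was studied by Campen-Zorin \cite{CZ1,CZ2} in connection with seamless parametrizations, where $\rho$ takes values in $\frac{\pi}{2}\mathbb{Z}$.
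They introduced multivalued conformal factors and showed that, on a fixed triangulation, the solutions are the critical points of a convex function.
To our knowledge, the existence of a solution has remained open.
The case $\sigma=0$ of Theorem \ref{Thm: scaling}, which covers genus zero, is the theorem of Gu-Luo-Sun-Wu \cite{GLSW} and Bobenko-Lutz \cite{BL}.
Lam-Lutz \cite{LL} study locally convex ideal polyhedral surfaces with a prescribed cusped hyperbolic metric, and their degeneration.
Their tori correspond to the case of genus one with $r=0$ and $\theta\equiv2\pi$, for which we claim no novelty.
No straight segment crosses a Hopf cylinder of angle at least $\pi$, and the role of these cylinders as the obstruction to geodesic triangulations was found by Veech, see \cite{DFG}.
\end{remark}

\begin{remark}
Xu-Zheng \cite{XZ} solve their constrained variational problem by following divergent sequences of conformal factors on one triangulation.
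This is possible because a discrete conformal class of decorated PE metrics has only finitely many weighted Delaunay triangulations.
That finiteness fails for similarity structures in positive genus.
Indeed, one triangulation carries only a bounded set of rotational holonomies, so Theorem \ref{Thm: polyhedral} (a) involves infinitely many.
The main work below is to understand the conformal factors at which they accumulate.
Since a similarity structure has no area, our results do not concern the quotient curvature of \cite{Kourimska,XZ}.
\end{remark}

The proof sends each point of $\Sigma$ to its nearest end, with respect to multivalued weights.
The cone angles turn out to be the areas received by the ends, and the rotational holonomy is the homology class of the transport.
We use the Voronoi and convex hull constructions of Bowditch-Epstein \cite{BE}, Epstein-Penner \cite{EP} and Lutz \cite{Lutz}.
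The idea of treating prescribed curvature as optimal transport is due to Oliker \cite{Oliker}, and in the Lorentzian setting to Bertrand \cite{Bertrand}.
The analysis of the case $\|\sigma\|=1$ is modelled on Mather's minimizing measures \cite{Mather} and on the maximally stretched laminations of \cite{DU}.

The sections are arranged as follows.
In Section \ref{Sec: Preliminaries}, we define the hyperbolic invariant, the twisted conformal factors and the energy function.
In Section \ref{Sec: main}, we maximize the energy under the constraint $\|\sigma\|\leq1$, reduce Theorem \ref{Thm: main} to a structure theorem, i.e., Theorem \ref{Thm: key}, and prove the latter.
In Section \ref{Sec: polyhedral}, we prove Theorem \ref{Thm: scaling} and Theorem \ref{Thm: polyhedral}.

\section{Preliminaries on decorated similarity surfaces}\label{Sec: Preliminaries}

\subsection{Discrete conformal equivalence}\label{Subsec: DCE}
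Let $\HH^2$ be the future sheet of $\{\ip{x}{x}=-1\}$ in the Minkowski space $\R^{2,1}$.
We sometimes use coordinates $p=(\kappa,\beta,\eta)$ with $\ip{p}{p}=\beta^2-\kappa\eta$.
A point $w$ of the upper half-plane then corresponds to $x=(1,\re w,|w|^2)/\im w$, and
\begin{equation}\label{Eq: half-plane}
-\ip{x}{p}=\frac{\kappa|w|^2-2\beta\re w+\eta}{2\im w}.
\end{equation}

To each vertex $a$ of a piece $T$ we attach a vector $p_a\in\R^{2,1}$.
If $T$ is a triangle whose face-circle has radius $R$, we choose $x\in\HH^2$ and place $T$, preserving orientation, in the Euclidean plane $\{p:-\ip{x}{p}=R\}$ with the center of the face-circle at $Rx$.
The $p_a$ are the vertices of this triangle, and we put $y_T=x/R$.
If $T$ is a cylinder, we lift it to the sector and put
\begin{equation}\label{Eq: cylinder vectors}
p_a=(1,\beta_a,\beta_a^2-r_a^2),\qquad y_T=(0,0,2).
\end{equation}
Here $\beta_a=|z|$ for a vertex $z$ on the ray $\arg z=0$, and $\beta_a=-|z|$ for a vertex on the ray $\arg z=\phi$.
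In both cases the radii and the edge lengths satisfy
\begin{equation}\label{Eq: vectors}
\ip{p_a}{p_a}=r_a^2,\qquad \ip{p_a-p_b}{p_a-p_b}=l_{ab}^2,\qquad -\ip{y_T}{p_a}=1 .
\end{equation}
Rescaling $T$ multiplies the $p_a$ by the same factor, up to an isometry of $\HH^2$.

The vector $p_a$ determines an ideal point of $\HH^2$ if $r_a=0$, and a geodesic $L_a=p_a^\perp$ if $r_a>0$.
Join consecutive ones by geodesics, perpendicular to the $L_a$.
This encloses a convex hyperbolic polygon, which for a cylinder we divide by $w\mapsto e^\lambda w$.
Glue these hyperbolic pieces along each edge $\{ab\}$ by the isometry that matches the two pairs $(p_a,p_b)$ up to a common factor.
By Definition \ref{Def: structure} (ii), the horocycles around a vertex with $r_i=0$ close up.
So we obtain a complete hyperbolic surface with interior $S\setminus V$ and area $2\pi(|V|-\chi(S))$.
It has a cusp at $i$ if $r_i=0$, and a closed boundary geodesic if $r_i>0$.
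For a decorated PE metric, it is the convex core of the fundamental discrete conformal invariant of \cite{BL}.

\begin{definition}
Two Delaunay similarity structures on $(S,V)$ are discrete conformal equivalent if their hyperbolic surfaces are isometric by a map isotopic to the identity of $S\setminus V$.
\end{definition}

From now on $(dist_S,r)$ is fixed.
Its hyperbolic surface is $\Sigma$, its cone angles are $\theta^0_i$, and its rotational holonomy is $\rho^0$.
Write the interior of $\Sigma$ as $\Omega/\Gamma$, where $\Omega\subseteq\HH^2$ is open and convex.
Let $\widetilde V$ be the set of cusp points and boundary lines of $\Omega$.
We call its elements ends.

For any structure in the class, the pieces lifted to $\Omega$ are arranged along a tree.
They can therefore be placed and scaled so that their vectors agree along all edges.
This gives one vector $p_a$ for each $a\in\widetilde V$, with $p_{ga}=e^{\sigma(g)}gp_a$ for $g\in\Gamma$.
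Denote the vectors of $(dist_S,r)$ by $n_a$.
Then
\begin{equation}\label{Eq: Omega}
\Omega=\{x\in\HH^2:\ip{x}{n_a}<0\text{ for all }a\},\qquad -\ip{n_a}{n_b}>r_ar_b\quad(a\neq b).
\end{equation}
The vectors of any other structure in the class are $p_a=e^{u_a}n_a$, where
\begin{equation}\label{Eq: twisted}
u_{ga}=u_a+\sigma(g)\qquad(g\in\Gamma,\ a\in\widetilde V).
\end{equation}

\begin{remark}
On a common triangulation, (\ref{Eq: vectors}) gives $\widetilde r_a=e^{u_a}r_a$ and
\begin{equation*}
\widetilde l_{ab}^{\,2}=(e^{2u_a}-e^{u_a+u_b})r_a^2+(e^{2u_b}-e^{u_a+u_b})r_b^2+e^{u_a+u_b}l_{ab}^2 .
\end{equation*}
These are the formulas of \cite{BL,XZ}, with a multivalued conformal factor.
\end{remark}

\subsection{A decorated edge}
Let $\{ab\}$ be an edge of a piece $T$, and put $\nu=(p_b-p_a)/l_{ab}$.
Since $l_{ab}>r_a+r_b$, the point of the line $p_ap_b$ orthogonal to $\nu$ is future timelike.
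Write it as $r_{ab}x_{ab}$ with $x_{ab}\in\HH^2$.
Let $\tau$ be the unit vector orthogonal to $p_a$ and $p_b$ which points to the side of $T$.

Suppose $T$ is a triangle.
Then $r_{ab}$ is half the length of the chord that the face-circle cuts from the edge.
The plane of $T$ has the normal $x=\cosh s\,x_{ab}+\sinh s\,\tau$ for some $s\in\R$, and the center of the face-circle is
\begin{equation*}
(r_{ab}\cosh s)\,x=r_{ab}x_{ab}+r_{ab}\sinh s\,(\sinh s\,x_{ab}+\cosh s\,\tau).
\end{equation*}
So the signed distance from this center to the edge is $r_{ab}\sinh s$.
This distance also equals $r_{ab}\cot\alpha$, where $\alpha$ is the angle in (\ref{Eq: Delaunay}).
Hence
\begin{equation}\label{Eq: y}
\tanh s=\cos\alpha,\qquad y_T=\frac{x_{ab}+\cos\alpha\,\tau}{r_{ab}} .
\end{equation}
If $T$ is a cylinder, then $y_T$ is a null vector orthogonal to $\nu$ on the side of $T$, and the formula for $y_T$ holds with $\alpha=0$.
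Thus, if $T'$ is the lifted piece on the other side of the edge and $\alpha'$ is its angle, then
\begin{equation}\label{Eq: convexity}
y_T-y_{T'}=\frac{\cos\alpha+\cos\alpha'}{r_{ab}}\,\tau .
\end{equation}
The coefficient is non-negative if and only if $\alpha+\alpha'\leq\pi$.
We call the edge strict if the coefficient is positive.
Every edge of a cylinder is strict.
Note also that $\ip{\tau}{p_e}<0$ for every end $e\neq a,b$ on the side of $T'$, because the cusp point $e$, or the half-plane beyond $L_e$, lies on that side of the geodesic $\tau^\perp$.

\subsection{Twisted conformal factors and the energy function}
Let $\mathcal{U}$ be the space of functions $u:\widetilde V\to\R$ that satisfy (\ref{Eq: twisted}) for some homomorphism $\sigma=\sigma_u:\Gamma\to\R$.
Since $\sigma_u$ vanishes on the stabilizers of the ends, it lies in $H^1(S;\R)$.
Every class occurs, and $\{\sigma_u=0\}=\R^V$.
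For $a,b\in\widetilde V$, let $[a,b]\in H_1(S,V;\R)$ be the class of the projection of a path from $a$ to $b$.
The pairing $\ip{u}{[a,b]}=u_b-u_a$ identifies $\mathcal{U}/\R$ with $H^1(S,V;\R)$.
Set
\begin{equation*}
\mathcal{K}=\{u\in\mathcal{U}:\|\sigma_u\|\leq1\}.
\end{equation*}

Let $f_a(x)=\log(-\ip{x}{n_a})$ for $x\in\Omega$.
This is a Busemann function if $r_a=0$, and it is $\log(r_a\sinh\dist(x,L_a))$ otherwise.
The $f_a$ are locally Lipschitz, uniformly in $a$.
For large $M$, the collars $N_a=\{f_a<-M\}$ have disjoint closures, their complement in $\Omega$ is cocompact, and
\begin{equation}\label{Eq: collar}
f_a(x)=\dist(x,N_a)+O(1)\qquad(x\notin N_a).
\end{equation}
For $u\in\mathcal{U}$ define
\begin{equation*}
F_u=\inf_{a\in\widetilde V}(f_a+u_a),\qquad \Vor_a(u)=\{x\in\Omega:f_a(x)+u_a=F_u(x)\}.
\end{equation*}
The Voronoi cells $\Vor_a(u)$ are cut out of $\Omega$ by half-planes.
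They are convex and have disjoint interiors.

\begin{lemma}\label{Lem: envelope}
Let $u\in\mathcal{U}$.
\begin{description}
\item[(1)] If $u\notin\mathcal{K}$, then $F_u\equiv-\infty$.
\item[(2)] If $u\in\mathcal{K}$, then $F_u$ is finite and continuous, and $F_u(gx)=F_u(x)+\sigma_u(g)$.
If $M$ is large enough, then $f_e+u_e\geq f_a+u_a+1$ on $N_a$ for all $e\neq a$.
\item[(3)] If $\|\sigma_u\|<1$, then $f_a+u_a\to+\infty$ locally uniformly as $a$ leaves the finite subsets of $\widetilde V$.
\end{description}
\end{lemma}
\begin{proof}
In case (1), some hyperbolic $g\in\Gamma$ has $\sigma_u(g)<-\ell(g)$.
Then $f_{g^na}(x)+u_{g^na}\leq n(\ell(g)+\sigma_u(g))+C\to-\infty$.

Let $u\in\mathcal{K}$.
Fix $o\in\Omega$ and a lift $a_i$ of each $i\in V$.
The stabilizer of an end $a$ acts cocompactly on $\partial N_a\cap\Omega$.
So we can write $a=ga_i$ with $\dist(o,go)=\dist(o,N_a)+O(1)$.
Since $|\sigma_u(g)|\leq\|\sigma_u\|\dist(o,go)$, we get
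\begin{equation}\label{Eq: growth}
f_a(x)+u_a\geq(1-\|\sigma_u\|)\dist(o,N_a)-C
\end{equation}
for $x$ in a compact set.
This proves (3) and the first sentence of (2).

If $x\in N_a$ and $e\neq a$, the shortest path from $x$ to $N_e$ passes through a point $x'\in\partial N_a$.
By (\ref{Eq: collar}) and cocompactness, $f_e(x)+u_e\geq F_u(x')-C\geq u_a-C'$.
It remains to increase $M$ to at least $C'+1$.
\end{proof}

We always take $M$ as in (2) for the factors under consideration.
In particular, $N_a\subseteq\Vor_a(u)$.

\begin{definition}
A factor $u\in\mathcal{K}$ is tame if its cells cover $\Omega$ up to a set of measure zero.
In this case $a_u(x)$ denotes, for almost every $x$, the unique end $a$ with $x\in\Vor_a(u)$.
\end{definition}

\begin{lemma}\label{Lem: Delaunay is tame}
The factor $u$ of any Delaunay similarity structure in the class belongs to $\mathcal{K}$ and is tame.
Two cells $\Vor_a(u)$ and $\Vor_b(u)$ share a side if and only if $\{ab\}$ is a strict edge.
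For a lift $a$ of $i$, the quotient of $\Vor_a(u)$ by the stabilizer of $a$ has area $\theta_i$.
\end{lemma}
\begin{proof}
Given a lifted piece $T$ and an end $e$, follow the shortest path in the tree of pieces from $T$ to a piece with vertex $e$.
By (\ref{Eq: convexity}), the number $-\ip{y}{p_e}$ does not increase along this path, and its last value is $1$.
Hence
\begin{equation}\label{Eq: global}
-\ip{y_T}{p_e}\geq1\qquad\text{for all }T\text{ and }e.
\end{equation}
Suppose $T$ and $T'$ meet along $\{ab\}$.
By (\ref{Eq: global}), the open segment $y_Ty_{T'}$ projects radially into $\Vor_a(u)\cap\Vor_b(u)$.
Its image is a single point if the edge is not strict, and otherwise a geodesic segment, possibly with ideal endpoints.
In particular $F_u\not\equiv-\infty$, so $u\in\mathcal{K}$.

The segments of the edges at $a$ form a polygonal line in the boundary of $\Vor_a(u)$, taken in the closed disk.
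This boundary, with the cusp point $a$ or the closure of $L_a$ removed, is an open arc on which the stabilizer of $a$ acts without fixed points.
The polygonal line is connected and invariant, so it is the whole arc.
By (\ref{Eq: convexity}) it runs along the arc monotonically.
This proves the statement about the sides.

The outward normal of $\Vor_a(u)$ along the segment of $\{ab\}$ is $\nu=(p_b-p_a)/l_{ab}$.
So each triangle at $a$ contributes its inner angle at $a$ to the exterior angles of the cell.
Each cylinder at $a$ gives an ideal vertex, with exterior angle $\pi$, and $\pi$ is also the angle of the cylinder at $a$.
By the hyperbolic Gauss-Bonnet formula, the quotient of the cell has area $\theta_i$.
By (\ref{Eq: GB}), these areas add up to the area of $\Sigma$.
So $u$ is tame.
\end{proof}

The lemma applies to $u=0$, which is the factor of $(dist_S,r)$.
For $u\in\mathcal{K}$ put
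\begin{equation}\label{Eq: H}
G_u(x)=f_{a_0(x)}(x)+u_{a_0(x)}-F_u(x)\geq0,\qquad \mathcal{H}(u)=-\int_\Sigma G_u\,dA .
\end{equation}
The function $G_u$ is $\Gamma$-invariant, and it is bounded because it vanishes on the collars.
For fixed $x$ it is a supremum of affine functions of $u$.
So $\mathcal{H}$ is concave on $\mathcal{K}/\R$, and upper semicontinuous by Fatou's lemma.

Write $c\cdot c'$ for the intersection number, counted as $+1$ when $c'$ crosses $c$ from right to left.
For a rotational holonomy $\rho$, the difference $\rho-\rho^0$ lies in $H^1(S\setminus V;\R)$.
By duality there is a unique $h_\rho\in H_1(S,V;\R)$ with
\begin{equation*}
\rho(c)-\rho^0(c)=c\cdot h_\rho
\end{equation*}
for all $c$.
Small loops around the vertices give
\begin{equation}\label{Eq: boundary}
\ip{v}{h_\rho}=\sum_{i\in V}(\theta_i-\theta_i^0)v_i\qquad(v\in\R^V).
\end{equation}
The energy function of $\rho$ is
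\begin{equation*}
\mathcal{E}(u)=\mathcal{H}(u)-\ip{u}{h_\rho},\qquad u\in\mathcal{K}/\R .
\end{equation*}

\section{The proof of Theorem \ref{Thm: main}}\label{Sec: main}

\subsection{A variational principle with a constraint}

\begin{proposition}\label{Prop: maximum}
If $\rho$ is admissible, then the sets $\{\mathcal{E}\geq-C\}$, $C\geq0$, are compact in $\mathcal{K}/\R$.
In particular, $\mathcal{E}$ attains its maximum.
\end{proposition}
\begin{proof}
Such a set is closed and convex, and it contains $0$.
If it is unbounded, it contains a ray $\{tv:t\geq0\}$ with $v$ non-constant.
The constraint forces $\sigma_v=0$, so $v\in\R^V$, and we may assume $\min v=0$.
Then $0\leq G_{tv}(x)/t\leq v_{a_0(x)}$, and $G_{tv}(x)/t\to v_{a_0(x)}$ as $t\to+\infty$.
By Lemma \ref{Lem: Delaunay is tame} and (\ref{Eq: boundary}),
\begin{equation*}
\lim_{t\to+\infty}\frac{\mathcal{E}(tv)}{t}=-\sum_i\theta_i^0v_i-\sum_i(\theta_i-\theta_i^0)v_i=-\sum_i\theta_iv_i<0 .
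\end{equation*}
This is a contradiction.
\end{proof}

The maximum may lie on the boundary of $\mathcal{K}$.
The next lemma shows that it is tame even then.

\begin{lemma}\label{Lem: derivative}
Let $u\in\mathcal{K}$ and $v\in\mathcal{U}$ satisfy $\|\sigma_{u+v}\|<1$.
The right derivative of $s\mapsto\mathcal{H}(u+sv)$ at $0$ is $+\infty$ if $u$ is not tame.
If $u$ is tame, it equals
\begin{equation*}
\int_\Sigma(v_{a_u(x)}-v_{a_0(x)})\,dA .
\end{equation*}
Consequently, every maximum point of $\mathcal{E}$ is tame.
\end{lemma}
\begin{proof}
Fix $x$ and put $d_a=f_a(x)+u_a-F_u(x)\geq0$.
For $0<s\leq1$,
\begin{equation*}
\frac{G_u(x)-G_{u+sv}(x)}{s}=\inf_a\Big(\frac{d_a}{s}+v_a\Big)-v_{a_0(x)} .
\end{equation*}
By Lemma \ref{Lem: envelope} (3), $d_a+v_a\to+\infty$ as $a$ leaves the finite sets.
So, as $s$ decreases to $0$, the infimum increases to $\min\{v_a:d_a=0\}$, which is $+\infty$ if $x$ lies in no cell.
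The quotient is bounded for $s=1$, and the monotone convergence theorem gives the derivative.
For the last statement take $v=-u$.
\end{proof}

\subsection{Reduction to Theorem \ref{Thm: key}}
The tame factors are described by the following theorem.

\begin{theorem}\label{Thm: key}
A tame factor $u$ determines disjoint oriented simple closed geodesics $\gamma_1,\dots,\gamma_N$, $N\geq0$, in the interior of $\Sigma$, with the following properties.
\begin{description}
\item[(a)] We have $\sigma_u(\gamma_k)=-\ell(\gamma_k)$.
The cells of $u$ form a locally finite cover of the complement of the lifts of the $\gamma_k$.
The integral
\begin{equation*}
m(u)=\int_\Sigma[a_0(x),a_u(x)]\,dA\in H_1(S,V;\R)
\end{equation*}
converges absolutely.
\item[(b)] If $v\in\mathcal{U}$ and $\sigma_v(\gamma_k)>0$ for all $k$, then $\|\sigma_{u+sv}\|<1$ for all small $s>0$.
\item[(c)] For every $\phi\in[\pi,+\infty)^N$ there is a Delaunay similarity structure $X(u,\phi)$ in the class, with factor $u$, whose cylinders have cores $\gamma_k$ and angles $\phi_k$.
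It depends on $u$ only modulo constants.
Every Delaunay similarity structure in the class has this form.
\item[(d)] The rotational holonomy $\rho$ of $X(u,\phi)$ is given by
\begin{equation}\label{Eq: holonomy}
h_\rho=m(u)+\sum_k(\phi_k-\pi)[\gamma_k].
\end{equation}
\end{description}
\end{theorem}

We first deduce Theorem \ref{Thm: main} from it.
Uniqueness rests on the following lemma.

\begin{lemma}\label{Lem: monotone}
Let $X(u,\phi)$ and $X(u',\phi')$ have rotational holonomies $\rho$ and $\rho'$.
Then $\ip{u-u'}{h_{\rho'}-h_\rho}\geq0$, with equality only if $u-u'$ is constant.
\end{lemma}
\begin{proof}
Write $a=a_u(x)$ and $a'=a_{u'}(x)$.
By (\ref{Eq: holonomy}) and Theorem \ref{Thm: key} (a), the pairing equals
\begin{align*}
&\int_\Sigma(f_{a'}+u_{a'}-F_u)\,dA+\int_\Sigma(f_a+u'_a-F_{u'})\,dA\\
&\quad+\sum_k(\phi'_k-\pi)\big(\ell(\gamma_k')+\sigma_u(\gamma_k')\big)+\sum_k(\phi_k-\pi)\big(\ell(\gamma_k)+\sigma_{u'}(\gamma_k)\big).
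\end{align*}
All four terms are non-negative.
If the sum vanishes, then $a=a'$ almost everywhere, so $u$ and $u'$ have the same cells.
The continuous function $F_u-F_{u'}$ equals $u_a-u'_a$ on $\Vor_a(u)$.
It is therefore locally constant outside a locally finite family of disjoint geodesics, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $u$ be a maximum point of $\mathcal{E}$.
It is tame by Lemma \ref{Lem: derivative}.
If $\sigma_v(\gamma_k)>0$ for all $k$, then by Theorem \ref{Thm: key} (b) we can apply Lemma \ref{Lem: derivative} to a small positive multiple of $v$.
Maximality gives
\begin{equation*}
\ip{v}{h_\rho-m(u)}\geq0 .
\end{equation*}
The cone of these $v$ contains $-u$.
So by continuity the inequality holds whenever $\sigma_v(\gamma_k)\geq0$ for all $k$.
By Farkas' lemma, $h_\rho-m(u)=\sum_kt_k[\gamma_k]$ with $t_k\geq0$.
By (\ref{Eq: holonomy}), the structure $X(u,\phi)$ with $\phi_k=\pi+t_k$ has rotational holonomy $\rho$.

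By Theorem \ref{Thm: key} (c) and Lemma \ref{Lem: monotone}, every solution has the form $X(u,\phi')$ with the same $u$.
By (\ref{Eq: holonomy}), $X(u,\phi')$ is a solution if and only if $\sum_k(\phi_k'-\phi_k)[\gamma_k]=0$ in $H_1(S,V;\R)$.
This completes the proof, because $H_1(S;\R)$ injects into $H_1(S,V;\R)$.
\end{proof}

\subsection{Behaviour of the cells of a tame factor}
Fix a tame $u$.
Write $p_a=e^{u_a}n_a$, $F=F_u$ and $\Vor_a=\Vor_a(u)$.
Let $P=\{p_a\}$, and let $Q$ be the set of limits of sequences $p_{a_n}$ with distinct $a_n$.
Both sets are invariant under the maps $p\mapsto e^{\sigma_u(g)}gp$, and both $Q$ and $P\cup Q$ are closed.

If $p_{a_n}\to q\in Q$, then $f_{a_n}(x)\to+\infty$, so $u_{a_n}\to-\infty$ and $\ip{q}{q}=0$.
Moreover $-\ip{x}{q}\geq e^{F(x)}>0$.
Thus $Q$ consists of future null vectors.
Since $\ip{p_a}{p_a}\leq C\ip{x}{p_a}^2$ locally uniformly in $x$, the sublevel sets of $p\mapsto-\ip{x}{p}$ in $P\cup Q$ are compact, and
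\begin{equation*}
e^{F(x)}=\min\{-\ip{x}{p}:p\in P\cup Q\}.
\end{equation*}
We call $p$ a minimizer at $x$ if it attains this minimum.
For $q\in Q$, let $\Vor_q$ be the convex set on which $q$ is a minimizer, and put $Z=\bigcup_{q\in Q}\Vor_q$.
The set $Z$ is closed and $\Gamma$-invariant.
By Lemma \ref{Lem: envelope} (2) it avoids the collars, so $Z/\Gamma$ is compact.
By the definition of $Q$, the cells $\Vor_a$ cover $\Omega\setminus Z$ and are locally finite there.

Let $x_t$ be a unit speed geodesic, and let $\xi=x_0+\dot x_0$ be the null vector at its forward endpoint.
Then $x_t=e^{-t}x_0+(\sinh t)\xi$, so
\begin{equation}\label{Eq: along geodesic}
-e^t\ip{x_t}{p}=-\ip{x_0}{p}-e^t\sinh t\,\ip{\xi}{p}.
\end{equation}
If the geodesic stays in $\Omega$ for $t\geq0$, then $\ip{\xi}{p}\leq0$ for all $p\in P\cup Q$, and $t+F(x_t)$ is non-decreasing.
If in addition it avoids the collars, then
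\begin{equation}\label{Eq: equality}
\ip{\xi}{p}=0\quad\text{only if $p\in Q$ and $p$ is a multiple of $\xi$.}
\end{equation}
Indeed, $\ip{\xi}{p_a}=0$ would give $f_a(x_t)\to-\infty$.

\begin{lemma}\label{Lem: leaves}
The set $Z/\Gamma$ is a finite union of disjoint simple closed geodesics $\gamma_k$.
Each of their lifts is a set $\Vor_q$, ends at $q$, and meets no cell $\Vor_a$.
If it is oriented towards $q$, then $\sigma_u(\gamma_k)=-\ell(\gamma_k)$.
\end{lemma}
\begin{proof}
Let $x_0\in\Vor_q$, and let $x_t$ be the ray from $x_0$ towards $q$.
By (\ref{Eq: Omega}), $\ip{q}{p}\leq0$ for all $p\in P\cup Q$.
So (\ref{Eq: along geodesic}) shows that the ray stays in $\Omega$ and in $\Vor_q$, and that $F(x_t)=F(x_0)-t$.
By (\ref{Eq: equality}), $q$ is the only minimizer at $x_t$ for $t>0$.
In particular, an interior point of $\Vor_q$ would lie in no cell.
Since $u$ is tame, $\Vor_q$ has no interior.
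Hence $\Vor_q$ is a ray or a complete geodesic ending at $q$.
We call the complete ones leaves.

Of two proportional vectors in $Q$, only the shorter can be a minimizer.
So we have:
\begin{equation}\label{Eq: no asymptotic}
\text{distinct non-empty sets $\Vor_q$ have distinct forward endpoints.}
\end{equation}
The leaves are pairwise disjoint, and their oriented unit tangent vectors form a closed set which is compact modulo $\Gamma$.

\medskip
\noindent\textbf{Claim:} There is $\delta>0$ such that any two leaves with $\delta$-close tangent vectors have the same backward endpoint.
\medskip

Otherwise there are leaves $x^n_t$ and $z^n_t$ with different backward endpoints, whose tangent vectors at $t=0$ have distance tending to $0$.
The function $\dist(x^n_t,z^n_t)$ is convex and tends to $+\infty$ as $t\to-\infty$.
So it equals $1$ at a time $t_n\to-\infty$, and it is at most $1$ on $[t_n,0]$.
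Also, $F(x^n_t)-F(z^n_t)$ is independent of $t$ and tends to $0$.
Shift time by $t_n$, translate by $\Gamma$, and pass to a limit.
We obtain leaves $x_t$ and $z_t$ with
\begin{equation*}
\dist(x_0,z_0)=1,\qquad F(x_0)=F(z_0),\qquad \dist(x_t,z_t)\leq1\quad(t\geq0).
\end{equation*}
By (\ref{Eq: no asymptotic}) they are the same leaf.
But $F$ is injective on a leaf, which is a contradiction.
This proves the claim.

Let $x_t$ be a leaf.
Choose $t_n\to+\infty$ and $g_n\in\Gamma$ such that the tangent vectors $g_n\dot x_{t_n}$ are pairwise $\delta$-close.
By the claim, the elements $g_1^{-1}g_n$ fix the backward endpoint of the leaf, and they are non-trivial for large $n$.
This endpoint is not a cusp, so they are hyperbolic with a common axis.
The points $x_{t_n}$ stay at bounded distance from this axis.
Hence the leaf is the axis.

Distinct axes of $\Gamma$ have no common endpoint.
By the claim, the tangent vectors of distinct leaves are therefore at least $\delta$ apart.
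So the leaves project to finitely many closed geodesics, and these are simple and disjoint.

Finally, let $\Vor_q$ be non-empty.
Modulo $\Gamma$, its tangent vectors accumulate in forward time only on tangent vectors of leaves.
So it eventually follows a single leaf, and by (\ref{Eq: no asymptotic}) it is that leaf.
The formula for $\sigma_u(\gamma_k)$ follows from $F(x_t)=F(x_0)-t$.
\end{proof}

For a leaf $\Vor_q$, choose half-plane coordinates in which the leaf is the imaginary axis and $q=(1,0,0)$.
The leaf is then oriented towards $w=0$, and its stabilizer is generated by $\gamma:w\mapsto e^{-\lambda}w$, with $\sigma_u(\gamma)=-\lambda$.

\begin{lemma}\label{Lem: strips}
For small $\delta>0$, the cells meeting $U=\{|\re w|\leq\delta\im w\}$ form finitely many $\gamma$-orbits, and their vectors have the form
\begin{equation*}
p_a=(1,\beta_a,\beta_a^2-\widetilde r_a^{\,2}),\qquad\widetilde r_a=e^{u_a}r_a .
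\end{equation*}
The intervals $[\beta_a-\widetilde r_a,\beta_a+\widetilde r_a]$ are disjoint, do not contain $0$, and occur on both sides of $0$.
Within $U$, the cells are vertical strips, ordered as the $\beta_a$.
\end{lemma}
\begin{proof}
Choose $\delta$ so small that $U$ meets no other leaf.
Each cell is connected and, since it contains a collar, it is not contained in $U$ if $\delta$ is small.
So a cell that meets $U$ meets $\partial U$.
The set $\partial U$ is compact modulo $\gamma$ and disjoint from $Z$.
This gives the finiteness.

If $p_a=(\kappa,\beta,\eta)$, then
\begin{equation*}
p_{\gamma^na}=(\kappa,e^{-n\lambda}\beta,e^{-2n\lambda}\eta)\longrightarrow\kappa q .
\end{equation*}
Since $q$ is a minimizer on the leaf, $\kappa\geq1$.
By (\ref{Eq: equality}), $\eta=-2\ip{q}{p_a}>0$.
On $\Vor_a$ we have $-\ip{x}{p_a}\leq-\ip{x}{q}$, so (\ref{Eq: half-plane}) gives
\begin{equation}\label{Eq: near leaf}
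2\beta\re w\geq(\kappa-1)|w|^2+\eta\geq2\sqrt{(\kappa-1)\eta}\,|w| .
\end{equation}
The numbers $\kappa$ and $\beta/\sqrt\eta$ are constant on $\gamma$-orbits.
So after decreasing $\delta$, only cells with $\kappa=1$ meet $U$.
For them $\eta=\beta^2-\widetilde r_a^{\,2}>0$, and the disjointness of the intervals is the inequality in (\ref{Eq: Omega}).

The cells cover $U$ on both sides of the leaf, and $\beta_a\re w>0$ on $\Vor_a$ by (\ref{Eq: near leaf}).
So both signs of $\beta_a$ occur.
Finally, the cells in $U$ are found by minimizing $|w-\beta_a|^2-\widetilde r_a^{\,2}$, and the minimizing $a$ depends only on $\re w$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: key}}
Let $\gamma_1,\dots,\gamma_N$ be the geodesics of Lemma \ref{Lem: leaves}.

\medskip
\noindent\textbf{(a):}
Only the convergence of $m(u)$ remains to be shown.
The class $[a_0(x),a_u(x)]$ vanishes on the collars and takes finitely many values outside the neighbourhoods $U$.
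Consider the part of $U$ with $1\leq|w|\leq e^\lambda$.
By Lemma \ref{Lem: strips}, there we have $a_u(x)=\gamma^na$, with $a$ in a finite set and $|n|\leq C(1+|\log|\re w||)$.
This bound is integrable.

\medskip
\noindent\textbf{(b):}
Suppose the statement fails.
Then there are positive numbers $s_n\to0$ and oriented closed geodesics $c_n$, of lengths $\ell_n$, such that
\begin{equation*}
\sigma_u(c_n)+s_n\sigma_v(c_n)\leq-(1-s_n^2)\ell_n .
\end{equation*}
They are not boundary geodesics, since $\sigma_u$ and $\sigma_v$ vanish on those.
From $\sigma_u(c_n)\geq-\ell_n$ and $|\sigma_v(c_n)|\leq\|\sigma_v\|\ell_n$ we obtain
\begin{equation}\label{Eq: almost calibrated}
\sigma_v(c_n)\leq s_n\ell_n,\qquad \ell_n+\sigma_u(c_n)=o(\ell_n).
\end{equation}
Along a lift of $c_n$, the non-decreasing function $t+F(x_t)$ thus gains $o(\ell_n)$ in one period.
During a passage through a collar it gains the duration of the passage, because $F$ is constant on $\partial N_a$.
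So the fraction of time spent in the collars tends to $0$.

A subsequence of the normalized length measures on the tangent lifts of the $c_n$ therefore converges to a flow invariant probability measure.
The geodesics in its support avoid the collars.
They satisfy $1+F(x_1)-F(x_0)=0$, because this continuous quantity is non-negative along $c_n$ and its average tends to $0$.
If $p$ is a minimizer at $x_1$, then (\ref{Eq: along geodesic}) forces $\ip{\xi}{p}=0$.
By (\ref{Eq: equality}), the geodesic is a leaf with its orientation.

This is already a contradiction if $N=0$.
Otherwise, represent $\sigma_v$ by a closed $1$-form vanishing on the collars and integrate it.
We find that $\sigma_v(c_n)/\ell_n$ converges to a convex combination of the positive numbers $\sigma_v(\gamma_k)/\ell(\gamma_k)$.
This contradicts (\ref{Eq: almost calibrated}).

\medskip
\noindent\textbf{(c):}
Cut $S$ along the $\gamma_k$ and collapse each new boundary circle to a point.
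By Lemma \ref{Lem: strips} and local finiteness, the sides of the cells project to a finite graph on the resulting closed surface.
The $2N$ new points are among its vertices.
Each face is the quotient of an open convex cell by its cyclic stabilizer, with one point of $V$ filled in, so it is an open disk.

Take the dual cell decomposition and undo the collapsing and cutting.
This decomposes $S$ into polygons and $N$ annuli, with vertex set $V$.
There is one polygon for each Voronoi vertex in $\Sigma$.
Two ends are joined by a lifted edge if and only if their cells share a side.

Let $x\in\Omega$ be a Voronoi vertex.
The minimizers $p_a$ at $x$ lie in the Euclidean plane $\{p:-\ip{x}{p}=e^{F(x)}\}$, which is parallel to $T_x\HH^2$.
Near $x$, the cell $\Vor_a$ occupies the directions $v$ for which $\ip{v}{p_a}$ is maximal, and these form a sector of positive angle.
So the $p_a$ are the vertices of a convex polygon, in the cyclic order of the cells, and
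\begin{equation}\label{Eq: normal fan}
\text{the Voronoi edges leave $x$ along the outward normals of its sides.}
\end{equation}
Decorate this polygon with the radii $\widetilde r_a$ and triangulate it.
The vertex-circles are separated by (\ref{Eq: Omega}).
They are orthogonal to the circle in which the plane meets the light cone, so this circle is the face-circle.
On the $k$-th annulus, put the cylinder of angle $\phi_k$ given by the data $\lambda$, $\beta_a$, $\widetilde r_a$ of Lemma \ref{Lem: strips}.

By construction, the vectors attached to these pieces in Subsection \ref{Subsec: DCE} are the $p_a$.
So the pieces fit together, the hyperbolic surface is $\Sigma$, and the factor is $u$.
Condition (ii) of Definition \ref{Def: structure} holds because $\sigma_u$ vanishes on the stabilizers of the ends.
For a triangle $T$ at the Voronoi vertex $x$ we have $y_T=e^{-F(x)}x$, so (\ref{Eq: global}) holds.
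By (\ref{Eq: convexity}) this gives condition (iii).
We have thus defined $X(u,\phi)$.

Conversely, let $X$ be any structure in the class.
By Lemma \ref{Lem: Delaunay is tame}, its factor $u$ is tame and its strict edges are the edges of the decomposition above.
Triangles glued along non-strict edges have the same timelike vector $y_T$, so they make up the polygons.
The cylinders of $X$ are the annuli.
The vectors $p_a$ determine all pieces except for the angles of the cylinders.
Hence $X=X(u,\phi)$ for some $\phi$.

\medskip
\noindent\textbf{(d):}
Let $R_u(x)$ be the projection to $\Sigma$ of the geodesic from $x$ to the end $a_u(x)$.
This geodesic runs into the cusp or meets the boundary perpendicularly, and by convexity it stays in the interior of its cell.
We claim that every immersed closed curve $c$ satisfies
\begin{equation}\label{Eq: flux}
\rho(c)=\int_ck_g\,ds+\int_\Sigma c\cdot R_u(x)\,dA+\sum_k(\phi_k-\pi)\,c\cdot\gamma_k ,
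\end{equation}
where $k_g$ is the geodesic curvature in $\Sigma$.
Note that $c\cdot R_0(x)$ is bounded and that
\begin{equation*}
c\cdot R_u(x)-c\cdot R_0(x)=c\cdot[a_0(x),a_u(x)].
\end{equation*}
So the second integral converges by (a), and (\ref{Eq: holonomy}) follows by subtracting from (\ref{Eq: flux}) the same formula for $u=0$.

Suppose $c$ moves to its right by a regular homotopy and sweeps out a signed area $A$.
Then the first integral in (\ref{Eq: flux}) increases by $A$, by the Gauss-Bonnet formula, and the second decreases by $A$.
So both sides of (\ref{Eq: flux}) are invariant under regular homotopy.
Both equal $2\pi$ on a small counterclockwise circle, and both change by $\pm2\pi$ when a small loop is added to $c$.
By the classification of immersed curves \cite{Smale}, it suffices to check one curve in each non-trivial free homotopy class.
We use curves whose lifts to $\Omega$ are embedded.
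Any two such curves in the same class are regularly homotopic, because they lift to isotopic circles in the corresponding annular cover.

For a multiple of $\gamma_k$, both sides vanish.
Every other class passes through a sequence of lifted polygons and sectors, entering and leaving each of them by different edges.
To evaluate the left side, take a curve which crosses these edges perpendicularly.
To evaluate the right side, follow the dual Voronoi edges, counting exterior angles at corners as curvature.
These Voronoi edges contribute nothing, since they are geodesics and no $R_u(x)$ crosses them.

In a polygon, the first curve turns by the angle in $(-\pi,\pi)$ from the inward normal of one side to the outward normal of another.
By (\ref{Eq: normal fan}), the second curve turns by the same angle at the Voronoi vertex.

For a sector, use the coordinates of Lemma \ref{Lem: strips}.
The two Voronoi edges are vertical lines near $w=\infty$.
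Let the second curve go up the first line, cross horizontally at a large height $H$, and come down the second line.
Its total curvature there is $\pm\pi+O(1/H)$, with the sign $+$ if it moves to the left.
The geodesics $R_u(x)$ with non-zero intersection number with the horizontal segment are those that start above it, between the two lines.
Their starting points have area $O(1/H)$.
So, as $H\to+\infty$, the two integrals contribute $\pm\pi$.

If $\phi_k=\pi$, the sector is the upper half-plane itself, and the first curve also turns by $\pm\pi$.
If $\phi_k>\pi$, a sector of angle $\phi_k-\pi$ is inserted along the imaginary axis.
This adds $\phi_k-\pi$ to the turning of a curve that crosses the axis leftwards, and subtracts it for a crossing rightwards.
Since the leaf is oriented downwards, this is the last term of (\ref{Eq: flux}).
The proof of Theorem \ref{Thm: key} is complete.
\qed

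\section{The proofs of Theorem \ref{Thm: scaling} and Theorem \ref{Thm: polyhedral}}\label{Sec: polyhedral}

\subsection{Proof of Theorem \ref{Thm: scaling}}
If $\|\sigma_u\|<1$, then $u$ is tame by Lemma \ref{Lem: envelope} (3), and $N=0$ by Theorem \ref{Thm: key} (a).
Conversely, if $u$ is tame and $N=0$, then Theorem \ref{Thm: key} (b) with $v=0$ gives $\|\sigma_u\|<1$.
So the polyhedral structures in the class are exactly those with factors in
\begin{equation*}
\mathcal{K}^\circ=\{u\in\mathcal{U}:\|\sigma_u\|<1\}.
\end{equation*}
In particular, the condition in the theorem is necessary.

Let $\|\sigma\|<1$, and choose any $\rho$ with cone angles $\theta$.
By Proposition \ref{Prop: maximum}, $\mathcal{E}$ attains a maximum on $\{u:\sigma_u=\sigma\}/\R$.
At this point, Lemma \ref{Lem: derivative} gives $\ip{v}{m(u)-h_\rho}=0$ for all $v\in\R^V$.
By (\ref{Eq: boundary}) and (\ref{Eq: holonomy}), the structure with factor $u$ has cone angles $\theta$.

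If $u$ and $u'$ are the factors of two solutions, then $u-u'\in\R^V$.
The pairing in Lemma \ref{Lem: monotone} vanishes by (\ref{Eq: boundary}), so $u-u'$ is constant.
\qed

\subsection{Proof of Theorem \ref{Thm: polyhedral}}
\noindent\textbf{(a):}
The core $\gamma$ of a cylinder is a simple closed curve with $\rho(\gamma)=0$.
It is non-separating because $\sigma(\gamma)\neq0$.
This proves the first statement.
For fixed cone angles, the equations $\rho(c)=0$ with $c$ non-separating define countably many hyperplanes, whose union has measure zero.

By Lemma \ref{Lem: derivative}, the concave function $\mathcal{H}$ is differentiable on $\mathcal{K}^\circ/\R$ with gradient $m$.
So $m$ is continuous there, and it is injective by Lemma \ref{Lem: monotone}.
By invariance of domain, its image in $H_1(S,V;\R)$ is open.
This image consists of the classes $h_\rho$ with a polyhedral solution.

\medskip
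\noindent\textbf{(b):}
The restriction of $\rho$ to $S\setminus V$ has cone angle $2\pi$ at the new vertices.
All constants below depend only on $(dist_S,V_0,\rho,\delta)$, and those written $C_k$ also on an integer $k$.
Let $u$ be a maximum point of $\mathcal{E}$.
We will show that $\|\sigma_u\|\leq C\varepsilon\log(1/\varepsilon)$, which gives $u\in\mathcal{K}^\circ$ for small $\varepsilon$.

Let $D_i$ be the integral of $G_u$ over the image of $\Vor_a(0)$ in $\Sigma$, where $a$ is a lift of $i$, and put $D=\sum_iD_i$.
Since $\mathcal{E}(u)\geq\mathcal{E}(0)=0$,
\begin{equation}\label{Eq: D upper}
D\leq-\ip{u}{h_\rho}.
\end{equation}
As $r=0$, the function $f_b-f_a$ is $2$-Lipschitz, and it is non-positive on $\Vor_b(0)$.
Hence
\begin{equation}\label{Eq: G lower}
G_u(x)\geq u_a-u_b-2\dist(x,\Vor_b(0))\qquad(x\in\Vor_a(0)).
\end{equation}

By (\ref{Eq: y}), the Voronoi edge dual to an edge $e=\{ab\}$ of $\mathcal{T}$ has bounded length.
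The triangle that it spans with the cusp $a$ has area $\pi-\alpha-\alpha'\geq\delta$.
In this triangle, the distance $t$ from the Voronoi edge along the geodesics to $a$ is distributed with density $e^{-t}$.
Put $\psi(s)=\min\{s^2,|s|\}$.
Integrating (\ref{Eq: G lower}) over the triangle at the endpoint of $e$ with the larger value of $u$, and summing over $e$, we get
\begin{equation}\label{Eq: psi}
\sum_e\psi(\ip{u}{e})\leq CD .
\end{equation}
The vertex degrees are bounded.
So if $i$ and $j$ are joined by an edge path $c$ of length at most $C_k$, then (\ref{Eq: G lower}) for suitable lifts also gives
\begin{equation}\label{Eq: local}
-\ip{u}{c}\leq\frac{D_i}{\theta_i^0}+C_k ,
\end{equation}
where $c$ is oriented from $i$ to $j$.

For a $1$-form $\omega$, define the chain $\mathrm{ch}(\omega)=\sum_e(\int_{e^*}\omega)\,e$.
Here $e^*$ is the barycentric dual edge, oriented so that $e^*\cdot e=1$.
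Put $\Delta_i=\theta_i-\theta_i^0$.
Fix a closed $1$-form $\omega$ on $S\setminus V_0$ that represents $\rho-\rho^0$ and equals $(\Delta_i/\theta_i^0)\,d\vartheta$ near each $i\in V_0$, where $\vartheta$ is the polar angle.
Then $h_\rho$ is the class of $\mathrm{ch}(\omega)$.

Let $k\geq2$.
Let $\zeta$ be a non-decreasing function of the distance to $V_0$ which is $0$ up to $k\varepsilon$, is $1$ beyond $2k\varepsilon$, and has derivative at most $2/(k\varepsilon)$.
Split
\begin{equation*}
h_\rho=h_1+h_2,\qquad h_1=\mathrm{ch}((1-\zeta)\omega),\qquad h_2=\mathrm{ch}(\zeta\omega).
\end{equation*}
The coefficients $y_e$ of $h_2$ satisfy $|y_e|\leq C/k$ and $\sum_ey_e^2\leq C\log(1/\varepsilon)$.
For $|y|\leq t$ we have $|ys|\leq t\psi(s)+y^2/t$.
So (\ref{Eq: psi}) yields
\begin{equation}\label{Eq: h2}
|\ip{u}{h_2}|\leq\frac{C}{k}D+C_k\log\frac1\varepsilon .
\end{equation}

For small $\varepsilon$, the chain $h_1$ is supported in disjoint disks of radius $(2k+2)\varepsilon$ about the points of $V_0$.
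On each disk $u$ has a single-valued branch, and Stokes' formula gives
\begin{equation*}
-\ip{u}{h_1}=\sum_{i\in V_0}\Delta_i\sum_j\mu_{ij}(u_j-u_i).
\end{equation*}
Here $\mu_{ij}$ is the integral of $d\zeta\wedge d\vartheta/\theta_i^0$ over the dual cell of the vertex $j$ near $i$.
Thus $0\leq\mu_{ij}\leq C/k^2$, $\sum_j\mu_{ij}=1$, and $\mu_{ij}=0$ for $j\in V_0$.

Apply (\ref{Eq: local}) at $j$ if $\Delta_i>0$, and at $i$ if $\Delta_i<0$.
In the first case the coefficient of $D_j$ is at most $C/k^2$.
In the second case the coefficient of $D_i$ is $1-\theta_i/\theta_i^0<1$.
So there is $c_0>0$ such that, for all large $k$,
\begin{equation}\label{Eq: h1}
-\ip{u}{h_1}\leq(1-c_0)D+C_k .
\end{equation}
Fix $k$ so large that $C/k\leq c_0/2$ in (\ref{Eq: h2}).
Then (\ref{Eq: D upper}), (\ref{Eq: h2}) and (\ref{Eq: h1}) give $D\leq C\log(1/\varepsilon)$.

Now let $\omega'$ run through fixed closed forms on $S$, vanishing near $V_0$, which represent a basis of $H^1(S;\R)$.
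The triangulation has at most $C\varepsilon^{-2}$ edges, so
\begin{equation*}
|\ip{u}{\mathrm{ch}(\omega')}|\leq C\sum_e\varepsilon|\ip{u}{e}|\leq C\sum_e\big(\psi(\ip{u}{e})+\varepsilon^2\big)\leq C\log\frac1\varepsilon .
\end{equation*}
The cycles $\mathrm{ch}(\omega')$ represent a fixed basis of $H_1(S;\R)$.
Hence $\sigma_u$ is represented by a closed form of norm at most $C\log(1/\varepsilon)$ in the metric $dist_S$.

A closed geodesic $\gamma$ of $\Sigma$ cuts off one corner of each ideal triangle of $\mathcal{T}$ that it crosses.
These corners trace a closed edge path homotopic to $\gamma$ in $S$.
The corner changes only when $\gamma$ joins opposite sides of the quadrilateral formed by two adjacent triangles.
The cross-ratios of these quadrilaterals lie in $[\delta^2,\delta^{-2}]$, so such a passage has length at least $1/C$.
The edge path therefore has at most $C\ell(\gamma)$ edges, and
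\begin{equation*}
|\sigma_u(\gamma)|\leq C\varepsilon\log\frac1\varepsilon\cdot\ell(\gamma).
\end{equation*}
This proves (b).

\medskip
\noindent\textbf{(c):}
Given $n\geq1$, take a Hopf cylinder of angle $\phi\in\{2\pi,4\pi,\dots\}$ with $r=0$ and with $2n-1$ edges on each boundary component.
In the direction of increasing $|z|$, label the edges $1,\dots,2n-1$ on one component and $2n-1,\dots,1$ on the other.
Glue edges with equal labels, preserving this direction.

The gluing identifies the initial point of edge $j+1$ with that of edge $j-1$, with indices modulo $2n-1$.
Since $2n-1$ is odd, there is a single vertex, and the surface has genus $n$.
The loop around this vertex is null-homologous in $S\setminus V$, so Definition \ref{Def: structure} (ii) holds.
Condition (iii) is empty.
The rotational holonomy $\rho_\phi$ of this structure takes values in $2\pi\mathbb{Z}$, because the radial direction is preserved by the gluing and turns by $\phi$ across the cylinder.
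Different $\phi$ give different $\rho_\phi$.

The hyperbolic surface $\Sigma$ of this structure does not depend on $\phi$.
It is complete and has one cusp, so it is the hyperbolic surface of some PE metric \cite{EP,GLSW}.
By the uniqueness in Theorem \ref{Thm: main}, no $\rho_\phi$ has a polyhedral solution in the class of this metric.
\qed

\end{document}
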